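\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The Weak Harnack Estimate For Nonlocal Equations\\ Without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak Harnack estimate for globally nonnegative supersolutions of the nonlocal Trudinger equation
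\[
\partial_t(|u|^{p-2}u)+(-\Delta_p)^su=0
\]
and its analogues with measurable kernels, for all $p\in(1,\infty)$, $s\in(0,1)$ and every exponent $0<q<p-1$. The proof rests on two test functions. A negative power of $u$ leads from a time slice to a cylinder. A convex function with a pole at a finite level leads from the cylinder to a pointwise lower bound, through one ordinary differential inequality. No De Giorgi or Moser iteration, Sobolev embedding, logarithmic estimate, or shrinking, clustering or covering lemma is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Problem}
Let $E\subset\R^N$ be open, $T>0$, $p\in(1,\infty)$ and $s\in(0,1)$. This note is about nonnegative supersolutions of
\begin{equation}\label{eq:main}
\partial_t(|u|^{p-2}u)+Lu=0\qquad\text{in }E_T=E\times(-T,T],
\end{equation}
where
\[
Lu(x,t)=2\,\mathrm{P.V.}\int_{\R^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)\,dy .
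\]
Of the kernel we ask only that it be measurable and that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:kernel}
\frac{\lambda}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{\Lambda}{|x-y|^{N+sp}} .
\end{equation}
Prasad \cite{P} showed that a small power of $u$, averaged over a ball at one time, is controlled by the infimum of $u$ at later times. Our aim is an elementary and self-contained proof of that theorem.

\subsection{Context}
The proof in \cite{P} assembles an expansion of positivity from three parts: propagation of measure in time, a shrinking lemma and a De Giorgi lemma. It then improves the constants by a clustering lemma and a chain of growing balls, and finally integrates over levels.

We replace this scheme by two estimates. Lemma~\ref{lem:slice} bounds the integral of $u^q$ on a time slice by its integral over a later cylinder, and is of a familiar kind. Proposition~\ref{prop:pos} bounds the latter by the infimum of $u^q$. To prove it we let a Lipschitz profile $b(x,t)$ rise from zero at the speed $\int u^q(x,t)\,dx$, and test the equation with a regularization of
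\[
F(b-u),\qquad F(z)=(1-z_+)^{-m}-1 ,
\]
where $m$ is large and fixed. Near the pole of $F$ the diffusion term dominates every error term, pointwise in $x$. The associated energy therefore stays bounded for a universal time, and this forces $u\ge b-1$. As far as we know, this way of reaching the pointwise bound is new. Its ingredients have precedents, which we now list.

\subsubsection{Local Case}
Harnack's inequality for $\partial_t(|u|^{p-2}u)=\Delta_pu$ goes back to Trudinger \cite{Tr}, who followed Moser \cite{Mo}; see also \cite{KK}. For expansion of positivity see \cite{DGV}. Tilli \cite{Ti} replaced De Giorgi's iteration by a differential inequality for elliptic equations. Singular integrals that keep a solution away from a given level are familiar from Bernis and Friedman \cite{BF}. Our treatment of the time derivative in Lemma~\ref{lem:chain} is that of Alt and Luckhaus \cite{AL}.

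\subsubsection{Nonlocal Case}
For $p=2$ the weak Harnack estimate was obtained by Moser's method in \cite{FK}, and by a measure theoretic method in \cite{Li}. Liao and Weidner \cite{LW} reach the exponent $q=1$ on time slices in that case.

The works closest to ours, after \cite{P}, are those of Shang and Zhang \cite{SZ} and of Ciani and Nakamura \cite{CN1,CN2}. They allow $u$ to be negative far away, which we do not, and they obtain the exponent $p-1$ on cylinders. It is pointed out in \cite{CN1} that the clustering lemma can be avoided. These proofs retain measure theoretic lemmas, and their pointwise bounds come from a parabolic Sobolev inequality and De Giorgi iteration. A continuous iteration for the elliptic equation is given in \cite{APT}.

Truncating at a level that depends on $x$, and keeping the interaction between points on opposite sides of that level, are ideas of Caffarelli, Chan and Vasseur \cite{CCV}; see also \cite{Co}. Levels and barriers that move in time under a nonlocal term occur in \cite{Si,KW,P2}. In particular, Prasad \cite{P2} uses a barrier rising from zero for the parabolic fractional $p$-Laplace equation with $p>2$. That barrier solves an auxiliary problem and is bounded below by a De Giorgi lemma, whereas our profile is explicit. Testing \eqref{eq:main} with negative powers of $u$, as in Lemma~\ref{lem:slice}, is done in \cite{BGK}.

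\subsection{Notation and Definition}

\subsubsection{Notation}
The open ball of radius $\rho$ about $x_0$ is $B_\rho(x_0)$, and $B_\rho=B_\rho(0)$. We write $u(t)=u(\cdot,t)$, $J(a)=|a|^{p-2}a$ and $d(\xi^{p-1})=(p-1)\xi^{p-2}d\xi$. The \emph{data} are $N,p,s,\lambda,\Lambda$. The positive constants $c$ and $C$ depend only on the data and on the exponent $q$, and may change from line to line. We set
\[
\cE_t(v,\phi)=\iint_{\R^N\times\R^N}K(x,y,t)\,J\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)\,dx\,dy .
\]

\subsubsection{Function spaces}
As usual, $W^{s,p}(\Omega)$ consists of the $v\in L^p(\Omega)$ with $\iint_{\Omega\times\Omega}|v(x)-v(y)|^p|x-y|^{-N-sp}\,dx\,dy<\infty$. The space $L^{p-1}_{sp}(\R^N)$ consists of the $v$ with $\int_{\R^N}|v(x)|^{p-1}(1+|x|^{N+sp})^{-1}dx<\infty$.

\subsubsection{Definition of weak supersolution}
\begin{definition}\label{def:sol}
A function $u\in L^p_{\rm loc}(-T,T;W^{s,p}_{\rm loc}(E))\cap L^\infty(-T,T;L^{p-1}_{sp}(\R^N))$, with $|u(t)|^{p-1}$ locally integrable in $E$ for each $t$, is a \emph{weak supersolution} of \eqref{eq:main} if
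\begin{equation}\label{eq:weak}
\int_E\big(J(u(t_2))-J(u(t_1))\big)\phi\,dx+\int_{t_1}^{t_2}\cE_t(u(t),\phi)\,dt\ge0
\end{equation}
whenever $-T<t_1<t_2<T$ and $\phi\in W^{s,p}(\R^N)$ is bounded, nonnegative and compactly supported in $E$.
\end{definition}

Every supersolution in the sense of \cite{P} has these properties: take test functions independent of time. Continuity in time is not assumed.

\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
Let $0<q<p-1$. There are $\delta_0\in(0,1)$ and $H>1$, depending only on the data and $q$, with the following property. If $u$ is a globally nonnegative weak supersolution of \eqref{eq:main} and $B_{4\rho}(x_0)\times[\tau,\tau+\rho^{sp}]\subset E\times(-T,T)$, then
\[
\left(\fint_{B_\rho(x_0)}u^q(x,\tau)\,dx\right)^{1/q}\le H\essinf_{B_{2\rho}(x_0)}u(\cdot,t)
\qquad\text{for every }t\in\big(\tau+\delta_0(\rho/2)^{sp},\,\tau+\delta_0\rho^{sp}\big).
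\]
\end{theorem}

The choice $q=(p-1)/p\in(0,1)$ gives the main theorem of \cite{P}, whose proof uses the larger cylinder $B_{8\rho}(x_0)\times(\tau,\tau+(8\rho)^{sp}]$.

\section{Auxiliary Results}
The first lemma is well known \cite[Lemma 6.1]{DPV}. It is all that we need in place of a Sobolev inequality.

\begin{lemma}\label{lem:set}
If $x\in\R^N$, $\mu>0$ and $|A|\le\mu$, then $\int_{\R^N\setminus A}|x-y|^{-N-sp}\,dy\ge c\,\mu^{-sp/N}$.
\end{lemma}
\begin{proof}
The ball of measure $2\mu$ about $x$ has radius $C\mu^{1/N}$, and at least half of it lies outside $A$.
\end{proof}

For $m\ge1$ and $0<\eps\le\frac12$ define $F=F_\eps$ by
\[
F(z)=(1-z_+)^{-m}-1\qquad\text{for }z\le1-\eps,
\]
and continue it by its tangent line for $z>1-\eps$. This function is convex, nondecreasing and Lipschitz, it vanishes on $(-\infty,0]$, and $F(1)\ge\eps^{-m}-1$. We write $F'$ for its left derivative.

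\begin{lemma}\label{lem:F}
We have $F'\le m(1+F)^{1+1/m}$. Moreover, if $a=F(z)\ge1$, then
\[
F(z-d_a)\ge\frac a2,\qquad\text{where }d_a=\frac{a^{-1/m}}{8m}.
\]
\end{lemma}
\begin{proof}
The first inequality is trivial for $z\le0$ and is an equality on $(0,1-\eps]$. Beyond that interval $F'$ is constant and $F$ increases. For $a\ge1$ it gives $F'(z)\le4ma^{1+1/m}$, so by convexity $F(z-d_a)\ge a-F'(z)d_a\ge a/2$.
\end{proof}

\section{Preliminary Estimates}\label{sec:prelim}
The change of variables $(x,t)\mapsto(x_0+\rho x,\tau+\rho^{sp}t)$ preserves the form of \eqref{eq:main} and the bounds \eqref{eq:kernel}. So from now on $x_0=0$, $\tau=0$, $\rho=1$, and $u$ is as in Theorem~\ref{thm:main}. Positive multiples of $u$ are again supersolutions. We use a single cutoff function,
\[
\eta(x)=\min\{1,(3-|x|)_+\}.
\]
Since $|\eta(x)-\eta(y)|\le\min\{1,|x-y|\}$ and $s<1$,
\begin{equation}\label{eq:eta}
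\int_{\R^N}K(x,y,t)\,|\eta(x)-\eta(y)|^p\,dy\le C .
\end{equation}
Let $X$ be the space of functions in $W^{s,p}(\R^N)$ that vanish outside $B_3$. H\"older's inequality on $B_{7/2}\times B_{7/2}$, together with $u\in L^\infty(0,1;L^{p-1}_{sp}(\R^N))$, provides $w\in L^{p/(p-1)}(0,1)$ such that
\begin{equation}\label{eq:dual}
|\cE_t(u(t),\psi)|\le w(t)\,\|\psi\|_X\qquad\text{for }\psi\in X .
\end{equation}

\subsection{Chain Rule}
The following routine lemma allows us to test with functions of $u$.

\begin{lemma}\label{lem:chain}
Let $g(x,t,\xi)\ge0$ be bounded and Lipschitz on $\R^N\times[0,1]\times[0,\infty)$, nonincreasing in $\xi$, and zero for $|x|\ge3$. Fix $k\ge0$ and put
\[
G(x,t,\sigma)=\int_\sigma^kg(x,t,\xi)\,d(\xi^{p-1}),\qquad
\phi(x,t)=g(x,t,u(x,t)),\qquad
Y(t)=\int_{B_3}G(x,t,u(x,t))\,dx .
\]
Then for a.e.\ $t\in(0,1)$,
\[
Y(t)\le Y(0)+\int_0^t\Big[\cE_\theta\big(u(\theta),\phi(\theta)\big)+\int_{B_3}(\partial_tG)\big(x,\theta,u(x,\theta)\big)\,dx\Big]d\theta .
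\]
\end{lemma}
\begin{proof}
The assumptions on $g$ give $\phi\in L^p(0,1;X)$. Let $0<h<t$ and $\theta_h=(\theta-h)_+$. As $g$ is nonincreasing in $\xi$,
\[
G(x,\theta,u(\theta))-G(x,\theta,u(\theta_h))\le-\phi(\theta)\big(u(\theta)^{p-1}-u(\theta_h)^{p-1}\big).
\]
Integrate in $x$ and apply \eqref{eq:weak} on $[\theta_h,\theta]$ with the test function $\phi(\theta)$. Then integrate over $\theta\in(0,t)$ and divide by $h$. By Fubini's theorem the result is
\begin{multline*}
\frac1h\int_{t-h}^tY\,d\theta\le\frac1h\int_0^h\!\int_{B_3}G(x,\theta,u(0))\,dx\,d\theta
+\int_0^t\cE_\theta\big(u(\theta),\phi_h(\theta)\big)\,d\theta\\
+\int_0^{t-h}\!\int_{B_3}\frac{G(x,\theta+h,u(\theta))-G(x,\theta,u(\theta))}{h}\,dx\,d\theta ,
\end{multline*}
where $\phi_h(\theta)=\frac1h\int_\theta^{\min\{\theta+h,t\}}\phi(\theta')\,d\theta'$. Let $t$ be a Lebesgue point of $Y$ and let $h\to0$. The term containing $\cE_\theta$ converges by \eqref{eq:dual}, because $\phi_h\to\phi$ in $L^p(0,t;X)$. The terms containing $G$ converge by dominated convergence, because $G(x,\cdot,\sigma)$ has Lipschitz constant at most $\operatorname{Lip}(g)(k^{p-1}+\sigma^{p-1})$.
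\end{proof}

\subsection{Energy Estimate}
Let $\ell:[0,1]\to[0,2]$ be Lipschitz and nondecreasing, with $\ell(0)=0$. Define
\begin{equation}\label{eq:defs}
b=\ell(t)\eta(x),\qquad z=b-u,\qquad\phi=F(z),\qquad
Y(t)=\int_{B_3}\int_{u(x,t)}^2F\big(b(x,t)-\xi\big)\,d(\xi^{p-1})\,dx .
\end{equation}
Since $u\ge0$, both $\phi$ and $F'(z)$ vanish for $x\notin B_3$. The inner integral in $Y$ is nonnegative, and it is zero where $u\ge b$. The diffusion will contribute the quantity
\[
I(x,t)=\int_{\R^N}\frac{\big(z(x,t)-z(y,t)\big)_+^{p-1}\big(\phi(x,t)-\phi(y,t)\big)}{|x-y|^{N+sp}}\,dy ,
\]
whose integrand is nonnegative.

\begin{proposition}\label{prop:energy}
With constants independent of $m$, $\eps$ and $\ell$, for a.e.\ $t\in(0,1)$ we have
\begin{equation}\label{eq:energy}
Y(t)\le\int_0^t\!\int_{B_3}\big[C(1+\ell')F'(z)-cI\big]\,dx\,d\theta .
\end{equation}
\end{proposition}
\begin{proof}
Use Lemma~\ref{lem:chain} with $g=F(b-\xi)$ and $k=2$. Then $Y(0)=0$. As $F'$ is nondecreasing and vanishes on $(-\infty,0]$,
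\[
(\partial_tG)(x,t,u)=\ell'\eta\int_u^2F'(b-\xi)\,d(\xi^{p-1})\le2^{p-1}\ell'F'(z).
\]
Now fix the time. By symmetry, $\cE_t(u,\phi)$ is twice the integral over the pairs with $D:=z(x)-z(y)>0$. For such a pair put $\omega=2|\eta(x)-\eta(y)|$. Then
\[
u(x)-u(y)\le\omega-D,\qquad 0\le\phi(x)-\phi(y)\le DF'(z(x)).
\]
The sum $J(\omega-D)+(D/2)^{p-1}$ is at most $0$ if $D\ge2\omega$, and at most $2\omega^{p-1}$ if $D<2\omega$. In both cases
\[
J\big(u(x)-u(y)\big)\big(\phi(x)-\phi(y)\big)\le4\omega^pF'(z(x))-(D/2)^{p-1}\big(\phi(x)-\phi(y)\big).
\]
Multiply by $K$ and integrate. By \eqref{eq:eta} and \eqref{eq:kernel} we get $\cE_t(u,\phi)\le\int_{B_3}[CF'(z)-cI]\,dx$.
\end{proof}

\section{Expansion of Positivity}
We keep the normalization of Section~\ref{sec:prelim}, and fix $0<q<p-1$ and $\beta=p-1-q$.

\begin{proposition}\label{prop:pos}
There is $\delta_0\in(0,1)$, depending only on the data and $q$, such that
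\[
\int_0^{t_1}\!\int_{B_3}u^q\,dx\,d\theta\le2\essinf_{B_2}u^q(\cdot,t)\qquad\text{whenever }0<t_1<t<\delta_0 .
\]
\end{proposition}

\begin{proof}
Let $t_1\in(0,1)$. The left-hand side is finite, and we may assume that it is positive. After multiplying $u$ by a constant it equals $2$, and we must show that $u(t)\ge1$ a.e.\ in $B_2$. In \eqref{eq:defs} take
\[
\ell(t)=\int_0^{\min\{t,t_1\}}\!\int_{B_3}u^q\,dx\,d\theta ,
\]
which is Lipschitz because $u\in L^\infty(0,1;L^{p-1}(B_3))$. Put $\gamma=sp/N$ and $r=(p-1)/\beta$. Fix $m\ge2p$, depending only on the data and $q$, so large that
\begin{equation}\label{eq:m}
\frac\gamma2-\frac{p-1}m\ge2\nu,\qquad\text{where }\nu=\frac rm .
\end{equation}
No constant below depends on $\eps$ or $t_1$.

\medskip\noindent\emph{Step 1: $Y$ controls the level sets of $\phi$.}
Consider a point where $a=\phi(x,t)\ge1$. By Lemma~\ref{lem:F}, $F(b-\xi)\ge a/2$ for $u\le\xi\le u+d_a$. In particular $u+d_a<b\le2$, so $\xi^{p-2}\ge\xi^{p-1}/2$ in this range. Hence
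\[
\int_u^2F(b-\xi)\,d(\xi^{p-1})\ge c\,a\,d_a^{\,p}=c\,a^{1-p/m}\ge c\,a^{1/2},
\]
and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
|\{\phi(t)\ge a\}|\le C\,Y(t)\,a^{-1/2}\qquad\text{for all }a\ge1 .
\end{equation}

\medskip\noindent\emph{Step 2: two lower bounds for $I$.}
Fix $t$, set $S=\int_{B_3}(u(y,t)-2)_+^{p-1}dy$, and consider a point $x\in B_3$ where $a=\phi(x)\ge2$. If $Y(t)=0$, such points form a null set by \eqref{eq:cheb}, so we suppose $Y(t)>0$.

If $y\in B_3$ and $u(y)>2$, then $\phi(y)=0$, $z(x)-z(y)\ge u(y)-2$ and $|x-y|\le6$. Thus
\begin{equation}\label{eq:far}
I(x)\ge c\,a\,S .
\end{equation}
If $y$ lies outside $A=\{\phi\ge a/2\}$, then $\phi(x)-\phi(y)\ge a/2$, and $z(x)-z(y)\ge d_a$ by Lemma~\ref{lem:F}. So Lemma~\ref{lem:set}, \eqref{eq:cheb} and \eqref{eq:m} give
\begin{equation}\label{eq:near}
I(x)\ge c\,a\,d_a^{\,p-1}\big(Ya^{-1/2}\big)^{-\gamma}\ge c\,a^{1+2\nu}\,Y^{-\gamma}.
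\end{equation}

\medskip\noindent\emph{Step 3: the differential inequality.}
Let $R$ be the integrand in \eqref{eq:energy}. Where $\phi<2$, Lemma~\ref{lem:F} gives $R\le C(1+\ell')$. Consider next a point where $a=\phi\ge2$. H\"older's inequality shows that $1+\ell'\le C(1+S)^{q/(p-1)}$. By Lemma~\ref{lem:F} and the average of \eqref{eq:far} and \eqref{eq:near}, there is a constant $c_1>0$ with
\[
R\le a\Big[C(1+S)^{q/(p-1)}a^{1/m}-c_1S-c_1a^{2\nu}Y^{-\gamma}\Big].
\]
By Young's inequality with the conjugate exponents $(p-1)/q$ and $r$, the first term in the bracket is at most $c_1(1+S)+Ca^\nu\le c_1S+Ca^\nu$. Therefore
\[
R\le a^{1+\nu}\big(C-c_1a^\nu Y^{-\gamma}\big)\le CY^\kappa,\qquad\kappa=\frac{\gamma(1+\nu)}{\nu},
\]
because the middle expression is positive only when $a^\nu\le CY^\gamma$.

So $R\le C(1+\ell'+Y^\kappa)$ almost everywhere. Since $\int_0^1\ell'\,d\theta=2$, the estimate \eqref{eq:energy} becomes
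\[
Y(t)\le Z(t):=C_*+C_*\int_0^tY^\kappa\,d\theta\qquad\text{for a.e.\ }t\in(0,1),
\]
with $C_*\ge1$ depending only on the data and $q$. For each $\eps$ the function $Y$ is bounded, so $Z$ is Lipschitz. It satisfies $Z(0)=C_*$ and $Z'\le C_*Z^\kappa$, and hence cannot reach $2C_*$ before the time $\delta_0:=(2C_*)^{-\kappa}$. Thus $Y\le2C_*$ a.e.\ on $(0,\delta_0)$.

\medskip\noindent\emph{Step 4: conclusion.}
For $t>t_1$ we have $b=2$ on $B_2$, so $\phi\ge F(1)\ge\eps^{-m}-1$ at the points of $B_2$ where $u\le1$. By \eqref{eq:cheb},
\[
|\{u(t)\le1\}\cap B_2|\le C(\eps^{-m}-1)^{-1/2}\qquad\text{for a.e.\ }t\in(t_1,\delta_0).
\]
Letting $\eps\to0$ along a sequence, we find that $u(t')\ge1$ a.e.\ in $B_2$ for a.e.\ $t'\in(t_1,\delta_0)$. Finally, let $t\in(t_1,\delta_0)$ be arbitrary and let $t'\uparrow t$ through such times. For $0\le\zeta\in C_c^\infty(B_2)$, \eqref{eq:weak} and \eqref{eq:dual} give
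\[
\int_{B_2}\big(u(t)^{p-1}-1\big)\zeta\,dx\ge-\int_{t'}^t\cE_\theta(u(\theta),\zeta)\,d\theta\longrightarrow0 .
\]
Hence $u(t)\ge1$ a.e.\ in $B_2$.
\end{proof}

\begin{remark}
Since $F(z)=\int_{[0,1)}(z-k)_+\,dF'(k)$, the test function is a superposition of the truncations that De Giorgi's method handles one after another. The large exponent $m$ weights them so that a single estimate closes.
\end{remark}

\section{Weak Harnack Estimate}

\subsection{From a Time Slice to a Cylinder}
\begin{lemma}\label{lem:slice}
For $0<t_1<1$,
\[
\int_{B_2}u^q(x,0)\,dx\le\frac C{t_1}\int_0^{t_1}\!\int_{B_3}u^q\,dx\,d\theta .
\]
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:chain} with $g=\eta^p(1+\xi)^{-\beta}$ and $k=0$. Then $\phi=\eta^p(1+u)^{-\beta}$ and $G=-\eta^p\Psi(\sigma)$, where
\[
\Psi(\sigma)=\int_0^\sigma(1+\xi)^{-\beta}\,d(\xi^{p-1}),\qquad
2^{-\beta}(\sigma^q-1)\le\Psi(\sigma)\le\frac{p-1}q\,\sigma^q .
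\]
Fix the time. Up to symmetry, a pair of points contributes positively to $\cE_t(u,\phi)$ only if $u(x)>u(y)$ and $\phi(x)>\phi(y)$. In that case $\eta(x)>\eta(y)$, so $x\in B_3$, and
\[
\frac{1+u(y)}{1+u(x)}>\Big(\frac{\eta(y)}{\eta(x)}\Big)^{p/\beta}.
\]
Bernoulli's inequality, with the exponents $p/\beta>1$ and $p>1$, now yields
\[
u(x)-u(y)\le\frac p\beta\,(1+u(x))\,\frac{\eta(x)-\eta(y)}{\eta(x)},\qquad
\phi(x)-\phi(y)\le\frac{\eta(x)^p-\eta(y)^p}{(1+u(x))^{\beta}}\le\frac{p\,\eta(x)^{p-1}(\eta(x)-\eta(y))}{(1+u(x))^{\beta}} .
\]
Hence $J(u(x)-u(y))(\phi(x)-\phi(y))\le C(1+u(x))^q|\eta(x)-\eta(y)|^p$. By \eqref{eq:eta} it follows that $\cE_t(u,\phi)\le C\int_{B_3}(1+u)^q\,dx$. Lemma~\ref{lem:chain} therefore gives, for a.e.\ $t\in(0,1)$,
\[
\int_{B_2}\Psi(u(0))\,dx\le\int_{B_3}\Psi(u(t))\,dx+C\int_0^t\!\int_{B_3}(1+u)^q\,dx\,d\theta .
\]
Averaging over $t\in(0,t_1)$ and using the bounds on $\Psi$, we obtain the claim with an extra constant $C$ added on the right. To remove it, apply the estimate to $Mu$, divide by $M^q$ and let $M\to\infty$.
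\end{proof}

\subsection{Proof of the Main Theorem}
Take $\delta_0$ from Proposition~\ref{prop:pos} and put $t_1=2^{-sp}\delta_0$. For every $t\in(t_1,\delta_0)$, Lemma~\ref{lem:slice} and Proposition~\ref{prop:pos} give
\[
\int_{B_1}u^q(x,0)\,dx\le\frac C{t_1}\int_0^{t_1}\!\int_{B_3}u^q\,dx\,d\theta\le\frac{2C}{t_1}\essinf_{B_2}u^q(\cdot,t).
\]
This is Theorem~\ref{thm:main} for $x_0=0$, $\tau=0$ and $\rho=1$, and the general case follows by scaling back. \qed

\end{document}
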